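# Exact noise-tolerance thresholds in nonlinear discrete-time quantum walks: long-lived coherence and the shape of the first breath

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weak disturbance can spoil the coherence of a delocalized quantum walker once its phase depends on its intensity. For a Kerr-type walk on an odd $N$-cycle with gate angle $\theta$, simulations by Buarque and Dias placed the onset at a nonlinear strength of order $1/N$. We show that the threshold is exactly $\chi_+=(N/\pi)\cot\theta\,\sin^2(\pi/2N)$. Reversing one sign in the input qubit replaces it by $\chi_-\simeq N\tan\theta/2\pi$, which grows with the lattice. Both values govern the full nonlinear walk. Above them, almost every noise realization of size $\epsilon$ causes a finite loss of coherence within $O(\ln 1/\epsilon)$ steps. For almost every strength below them, coherence survives for a time that is stretched-exponential in $1/\epsilon$. We also give a lifetime bound that is uniform in $N$. Finally, we prove that on large cycles the first breath is an Akhmediev breather, which determines the time and depth of the coherence dip.

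## I. Introduction

Quantum walks are both a model of computation [1] and a way to simulate wave dynamics. In optical and atomic realizations the walker can acquire an intensity-dependent phase, and a small preparation error may then be amplified. It is therefore useful to know how much nonlinearity a coherent state tolerates, and for how long.

The walk with a Kerr phase was introduced in Ref. [2], and its self-trapping has been studied with and without disorder [3,4]. For related walks, the linear stability of uniform states has been analyzed in a continuum approximation [5]. Rigorous work covers the nonlinear Dirac limit [6] and the stability of small bound states [7]. Buarque and Dias [8] simulated a weakly perturbed uniform state on an odd cycle and found stationary, breathing, chaoticlike and self-focusing regimes. In their data the stationary regime ends at a strength $\chi_{sd}\propto1/N$ that decreases with the gate angle. They concluded that noise tolerance is lost on large lattices.

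The closest analytical work concerns optical mesh lattices. Wimmer *et al.* [9] and Price *et al.* [10] derived the Bogoliubov spectrum for the balanced gate on the infinite lattice. They found that one band is unstable, while the other is linearly stable up to a nonlinear phase of $1/2$ per step. Linear stability does not exclude nonlinear resonances. Faou, Gauckler and Lubich controlled these, for polynomially long times, for plane waves of the nonlinear Schrödinger (NLS) equation and of its split-step discretization [11]. In the discrete case they verify nonresonance under a small-step condition, which a quantum walk does not provide. For the NLS equation itself, Grinevich and Santini [12] described how a small perturbation grows into an Akhmediev breather [13].

Here we determine the threshold for every gate angle and every odd cycle, both for the input of Ref. [8] and for its conjugate. Our main result is that these values also separate long-lived coherence from rapid coherence loss in the nonlinear walk, with no small-step assumption. We then obtain a bound uniform in $N$ and derive the first breath directly from the noisy walk.

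## II. Model

We use the protocol of Ref. [8]. The state is $|\psi\rangle=\sum_n(a_n|R\rangle+b_n|L\rangle)\otimes|n\rangle$, with $n\in\mathbb Z_N$ and $N\ge3$ odd. One step is $\hat S\hat C\hat K$. The operator $\hat K$ multiplies each current amplitude $z$ by $e^{2\pi i\chi|z|^2}$, with $\chi\ge0$. The gate is

$$\hat C=\begin{pmatrix}c&-s\\ s&c\end{pmatrix},\qquad c=\cos\theta,\quad s=\sin\theta,$$

and $\hat S$ moves $|R\rangle$ to $n+1$ and $|L\rangle$ to $n-1$. Ref. [8] calls $\theta=0,\pi/4,\pi/2$ the Pauli-Z, Hadamard and Pauli-X gates. At the two extremes the moduli are only permuted, so we take $0<\theta<\pi/2$.

The inputs are

$$|\psi_\pm\rangle=\frac1{\sqrt{2N}}\sum_n(|R\rangle\pm i|L\rangle)\otimes|n\rangle .$$

The noise multiplies the $2N$ initial amplitudes by $1+\epsilon\xi_i$, with $\xi_i$ independent and uniform on $[-1,1]$. The state is then normalized. Ref. [8] uses $\psi_+$ and $\epsilon=10^{-3}$.

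Complex conjugation turns $(\psi_-,\chi)$ into $(\psi_+,-\chi)$. We therefore treat both inputs as $\psi_+$, with the signed parameters

$$\gamma=\pm\pi\chi/N,\qquad h=\gamma\sin2\theta .$$

Put $(a_n,b_n)=e^{i(\gamma-\theta)t}(u_n,iv_n)/\sqrt{2N}$ and $\Psi=(u,v)$. The walk becomes

$$\Psi_{t+1}=V\big(e^{i\gamma(|\Psi_t|^2-1)}\Psi_t\big),\qquad V=\hat S\,e^{i\theta(1-\sigma_x)},\tag{1}$$

where the nonlinear phase acts entry by entry. We write $\langle\cdot\rangle$ for the mean over the $2N$ entries and $\|w\|^2=\langle|w|^2\rangle$.

The noiseless input is the fixed point $\Psi=1$. For $w=\Psi-1$,

$$w_{t+1}=Mw_t+\gamma V\mathcal R(w_t),\qquad Mw=V(w+2i\gamma\,\mathrm{Re}\,w).\tag{2}$$

The remainder $\mathcal R$ acts entrywise. It is entire in $(w,\bar w)$ and vanishes to second order, uniformly for bounded $\gamma$. Iterating Eq. (2) gives

$$w_t=M^tw_0+\gamma\sum_{r<t}M^{t-1-r}V\mathcal R(w_r).\tag{3}$$

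## III. Results

We monitor the $l_1$ norm coherence [14], as in Ref. [8]. For a pure state it equals

$$\mathcal C_{l_1}=\sum_{i\ne i'}|\psi_i\psi_{i'}|=2N(1-\mathcal L)-1,\qquad \mathcal L=1-\langle|\Psi|\rangle^2 .$$

The relative loss $\mathcal L$ is the variance of the moduli of $\Psi$. Hence $\mathcal L\le\|\Psi-e^{i\alpha}\|^2$ for every real $\alpha$. Below, $C$ denotes positive constants that may change from line to line.

We first locate the linear thresholds.

**Theorem 1.** *Let*

$$\chi_+=\frac N\pi\cot\theta\,\sin^2\frac{\pi}{2N},\qquad 
\chi_-=\frac N\pi\,\frac{\tan\theta}{1+\big[1+s^2\tan^2(\pi/2N)\big]^{-1/2}}.\tag{4}$$

*For the input $\psi_\pm$ and $\chi<\chi_\pm$, the restriction of $M$ to $\langle w\rangle=0$ is diagonalizable with spectrum on the unit circle. For $\chi>\chi_\pm$ it has an eigenvalue outside the unit circle.*

*Proof.* At each site take the real and imaginary parts of the half-sum and half-difference of the two components of $w$. At wave number $k$, $M$ acts on these four quantities by

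$$M_k=\begin{pmatrix}A\cos k&-iB\sin k\\-iA\sin k&B\cos k\end{pmatrix},\quad 
A=\begin{pmatrix}1&0\\2\gamma&1\end{pmatrix},\quad 
B=\begin{pmatrix}\cos2\theta&-\sin2\theta\\ \sin2\theta&\cos2\theta\end{pmatrix}A .$$

The condition $\langle w\rangle=0$ removes the block $A$ at $k=0$.

We have $\det A=\det B=1$, $\operatorname{tr}A=2$, $\operatorname{tr}B=2\beta$ with $\beta=\cos2\theta-h$, and $\operatorname{tr}AB=2\cos2\theta-4h$. Since $\det M_k=1$ and $\operatorname{tr}M_k^{-1}=\operatorname{tr}M_k=2(1+\beta)\cos k$, the characteristic polynomial is palindromic. Its middle coefficient is $(2+4\beta)\cos^2k+\sin^2k\,\operatorname{tr}AB$. So $\lambda$ is an eigenvalue exactly when $X=(\lambda+\lambda^{-1})/2$ is a root of

$$P_k(X)=(X-\cos k)(X-\beta\cos k)-(s^2+h)\sin^2k .$$

With $y=s^2+h/2$, the roots are

$$X_\pm(k)=(c^2-h/2)\cos k\pm\sqrt{D_k},\qquad D_k=y^2\cos^2k+(2y-s^2)\sin^2k.\tag{5}$$

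Moreover $X_-(k)=-X_+(\pi-k)$, and

$$P_k(1)=P_{\pi-k}(-1)=(1-\cos k)\,[\,c^2(1-\cos k)-h\,].\tag{6}$$

Set $\kappa_j=\pi j/N$ and $h_j=c^2(1-\cos\kappa_j)$. Let $k$ run over the nonzero allowed wave numbers in $(-\pi,\pi)$. Because $N$ is odd, $|k|$ and $\pi-|k|$ together run over $\kappa_1,\dots,\kappa_{N-1}$.

The least value of $\cot^2\kappa_j$ is $\tan^2(\pi/2N)$. For $y\ge0$, all these $D_k$ are therefore positive exactly when $y^2\tan^2(\pi/2N)+2y>s^2$. This is the condition

$$h>h_-=-2s^2\big/\big(1+[1+s^2\tan^2(\pi/2N)]^{-1/2}\big).$$

Suppose $h_-<h<h_1$. For $k\ne0$ the two roots are real and distinct, their midpoint lies in $(-1,1)$, and $P_k(\pm1)>0$. Both roots thus lie in $(-1,1)$, so $M_k$ has four distinct unimodular eigenvalues. The block $B$ at $k=0$ is elliptic because $|\beta|<1$.

If $h>h_1$, Eq. (6) gives $X_+(\kappa_1)>1$. If $-2s^2\le h<h_-$, some $D_k$ is negative. If $h<-2s^2$, then $\beta>1$. Each case gives an eigenvalue with $|\lambda|>1$. Converting $h_1$ and $h_-$ to $\chi$ gives Eq. (4). ∎

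For $\theta=\pi/4$, Eq. (5) is the dispersion relation of Refs. [9,10], and $\pi\chi_-/N$ tends to their bound $1/2$.

For large $N$ we have $\chi_+\simeq\pi\cot\theta/4N$, which accounts for both trends seen in Ref. [8]. The critical wave numbers are $\pm(\pi-\pi/N)$, and their eigenvalues leave the circle at $-1$. In contrast, $\chi_-\simeq N\tan\theta/2\pi$ increases with $N$ and toward the Pauli-X gate. For $N=101$ and $\theta=\pi/4$, Eq. (4) gives $\chi_+\approx0.0078$ and $\chi_-\approx16$.

We now turn to the nonlinear walk.

**Theorem 2.** *Fix $N$, $\theta$ and the input $\psi_\pm$.*

*(a) For almost every $\chi\in(0,\chi_\pm)$ there are $C,\epsilon_0>0$ such that, for all $\epsilon<\epsilon_0$ and every $\xi$,*

$$\min_\alpha\|\Psi_t-e^{i\alpha}\|\le C\epsilon,\quad \mathcal L(t)\le C^2\epsilon^2\qquad\text{for }0\le t\le\exp\big(\epsilon^{-1/(2N+4)}/C\big).$$

*For all but countably many $\chi$ in this interval, the same bounds hold for $t\le\epsilon^{-r}$, with $r$ arbitrary and constants depending on $r$.*

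*(b) For every $\chi>\chi_\pm$ there are $\ell,C>0$ such that, for almost every $\xi$ and all $\epsilon<\epsilon_0(\xi)$, we have $\mathcal L(t)\ge\ell$ at some $t\le C\ln(1/\epsilon)$.*

Part (a) uses a Birkhoff normal form. The method is classical [15]. We include the argument because our map has repeated eigenvalues.

**Lemma 1.** *Let $F$ be a real-analytic symplectic map fixing $0$. Suppose that, in linear canonical coordinates $z_l=q_l+ip_l$, its derivative $L$ multiplies each $z_l$ by one of $e^{i\omega_1},\dots,e^{i\omega_N}$. Assume*

$$|e^{im\cdot\omega}-1|\ge|m|^{-\nu}/C\qquad\text{for all }0\neq m\in\mathbb Z^N.\tag{7}$$

*Then, for small $\rho$, orbits starting in $|z|\le\rho/10$ stay in $|z|\le\rho$ for $\exp(\rho^{-1/(2\nu+2)}/C)$ steps. If one assumes only $e^{im\cdot\omega}\ne1$ for $m\neq0$, they stay for $\rho^{-r}$ steps, for any fixed $r$.*

*Proof.* For a power series in $(z,\bar z)$, let $|f|_\rho$ be the sum of the moduli of its coefficients, weighted by $\rho^{\text{degree}}$. For maps take the maximum over components. This norm is submultiplicative. The inequality $n(\rho-\Delta/2)^{n-1}\le2\rho^n/\Delta$ then gives

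$$|f\circ(\mathrm{id}+g)-f|_{\rho-\Delta}\le\frac2\Delta|f|_\rho\,|g|_{\rho-\Delta}\qquad\text{if }|g|_{\rho-\Delta}\le\Delta/2.\tag{8}$$

The operator $\mathcal Tf=L^{-1}f\circ L$ multiplies a vector monomial of degree $n$ by some $e^{im\cdot\omega}$ with $|m|\le n+1$. Call the monomial resonant if $m=0$.

Take $r=\lfloor\rho^{-1/(2\nu+2)}/C_1\rfloor$ with $C_1$ large, and $\rho_n=\rho[2-(n-2)/r]$. Write $F=F_2=L\circ(\mathrm{id}+f_2)$, so that $|f_2|_{\rho_2}\le C_0\rho^2$. Suppose inductively that $F_n=L\circ(\mathrm{id}+f_n)$ is symplectic, that $f_n$ is resonant below degree $n\le r$, and that $|f_n|_{\rho_n}\le2C_0\rho^2$.

Let $g$ be the nonresonant part of the degree-$n$ term $f^{(n)}$ of $f_n$, and put $Y=(\mathcal T-1)^{-1}g$. By Eq. (7), $|Y|_{\rho_n}\le Cr^\nu\rho^2$.

The field $Y$ is Hamiltonian. Indeed, symplecticity of $\mathrm{id}+f_n$ expresses the Lie derivative of the symplectic form along $f^{(n)}$ through lower-degree terms, and these are $L$-invariant. Hence $(\mathcal T-1)f^{(n)}$ is Hamiltonian. The field $Y$ is its image under a real polynomial in $\mathcal T$.

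Conjugate $F_n$ by the time-one map of $Y$. Applying Eq. (8) to the flow and to the compositions, with $\Delta$ a fixed fraction of $\rho/r$, gives

$$f_{n+1}=f_n-g+e_n,\qquad |e_n|_{\rho_{n+1}}\le C\,(r/\rho)(r^\nu\rho^2)^2,$$

where $e_n$ has only terms of degree above $n$. Removing $g$ does not increase the norm. The errors sum to at most $Cr^{2\nu+2}\rho^3\le C_0\rho^2$, so the induction reaches $F_{r+1}$. The total change of variables differs from the identity by $O(r^{\nu+1}\rho^2)=O(\rho^{3/2})$.

Resonant monomials commute with the rotation $z\mapsto e^{i\alpha}z$, which is the Hamiltonian flow of $I=|z|^2$. Since $F_{r+1}$ is symplectic, the Hamiltonian field of $I\circ F_{r+1}-I$ vanishes through degree $r$. This function therefore has only terms of degree at least $r+2$. Its norm at radius $\rho$ is at most $C\rho^2$, so on $|z|\le\rho/e$ it is at most $C\rho^2e^{-r}$. The orbit needs at least $e^r/C$ steps to leave this ball.

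For the last claim, stop at a fixed order $r+1$. Then $I$ changes by $O(|z|^{r+3})$ per step. ∎

*Proof of Theorem 2.* As in Ref. [11], we remove the global phase by writing

$$\Psi=e^{i\alpha}\big(\sqrt{1-\|w\|^2}+w\big),\qquad\langle w\rangle=0 .$$

The map (1) is symplectic, preserves the norm and commutes with global phases. It therefore induces an analytic symplectic map $F$ of $w$ near $0$. The reduced symplectic form is the standard one, because the mean of the bracket is real. The derivative $L=DF(0)$ is the restriction of $M$ in Theorem 1. Initially $w_0=\epsilon(\xi-\langle\xi\rangle)+O(\epsilon^2)$.

(a) On $(h_-,h_1)$ the eigenvalues of $L$ are $e^{\pm i\omega_j}$, where

$$\omega_j=\Omega_j+\pi j,\qquad\Omega_j=\arccos X_+(\kappa_j),\qquad j=1,\dots,N .$$

They occur twice for $j<N$ and once for $j=N$.

The key fact is that $1,\Omega_1,\dots,\Omega_N$ are linearly independent functions of $h$. For $0\le h\le h_j$ we have $D_{\kappa_j}>0$, and the midpoint of the roots lies in $(-1,1)$. By Eq. (6), $X_+(\kappa_j)$ lies in $(-1,1)$ for $0\le h<h_j$. It reaches $1$ at $h_j$, with slope $(1-\cos\kappa_j)/(2\sqrt{D_{\kappa_j}})>0$. Thus $\Omega_j$ continues analytically to $(h_-,h_j)$, and $\Omega_j'\to-\infty$ as $h\uparrow h_j$.

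Suppose $\sum_j m_j\Omega_j$ were constant, with real $m_j$, and let $l$ be the least index with $m_l\ne0$. The identity continues up to $h_l$. There $\Omega_l'$ diverges, while every $\Omega_j$ with $j>l$ is analytic because $h_j>h_l$. This is a contradiction.

It follows that $m\cdot\omega$ is analytic and nonconstant for every integer vector $m\ne0$. So $e^{im\cdot\omega}=1$ occurs for only countably many $h$.

We now use a theorem of Kleinbock and Margulis [16]. Let $1,f_1,\dots,f_N$ be analytic and linearly independent over $\mathbb R$ on an interval. Then at almost every point, for each $\nu>N$, the inequality $|m\cdot f+p|<|m|^{-\nu}$ has only finitely many integer solutions with $m\neq0$. Taking $f=\omega/2\pi$ gives Eq. (7) with $\nu=N+1$ for almost every $h$.

It remains to find the coordinates required by Lemma 1. For nonresonant $h$ the numbers $e^{\pm i\omega_j}$ are distinct. Each double eigenspace is spanned by a vector of wave number $k$ and its image under $(u_n,v_n)\mapsto(v_{-n},u_{-n})$. This reflection is symplectic and commutes with $L$. The Hermitian (Krein) form induced by the symplectic form is nondegenerate on the eigenspace. It vanishes between $k$ and $-k$, and takes equal values on the two vectors. It is therefore definite. After changing the signs of some $\omega_j$, which does not affect Eq. (7), the required coordinates exist. Lemma 1, with $\rho$ proportional to $\epsilon$, proves (a).

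(b) Let $E^u\neq0$ and $E^{cs}$ be the real spectral subspaces of $L$ for $|\lambda|>1$ and $|\lambda|\le1$.

First, unstable modes affect the moduli. On purely imaginary vectors $L=V$ is an isometry, so no nonzero invariant subspace of $E^u$ is purely imaginary. By the Cayley–Hamilton theorem,

$$\max_{0\le r<4N}\|\mathrm{Re}\,L^rw\|\ge\|w\|/C\qquad(w\in E^u).\tag{9}$$

Second, real noise excites them. Otherwise $E^{cs}$ would contain all real vectors. Its orthogonal complement would then be purely imaginary and invariant under $L^T$, with eigenvalues $|\lambda|>1$. But on that complement $\|L^Tw\|=\|\mathrm{Im}\,V^Tw\|\le\|w\|$, a contradiction. So $\xi-\langle\xi\rangle\notin E^{cs}$ almost surely.

Choose norms with $|Lw^u|\ge\lambda_1|w^u|$ and $|Lw^{cs}|\le\lambda_0|w^{cs}|$, where $1<\lambda_0<\lambda_1$. Fix a small $\zeta>0$ and consider the cone $|w^{cs}|\le\zeta|w^u|$. Since $F-L$ is quadratically small, for small $d$ the map $F$ sends the part $|w^u|\le d$ of the cone into the cone. It also multiplies $|w^u|$ there by at least $\lambda_0$.

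For almost every $\xi$ and small $\epsilon$, the orbit enters the cone after a number of steps independent of $\epsilon$, with size of order $\epsilon$. It then reaches $d\le|w^u|\le Cd$ within $C\ln(1/\epsilon)$ steps. If $\zeta$ and $d$ are small enough, Eq. (9) gives $\|\mathrm{Re}\,w\|\ge d/C$ within $4N$ further steps. Finally $\mathcal L=\|\mathrm{Re}\,w\|^2+O(\|w\|^3)$, and $d$ does not depend on $\xi$ or $\epsilon$. ∎

The constants in Theorem 2 depend on $N$. To treat large lattices we need a uniform bound on $M^t$. Since $M_{k+\pi}=-M_k$, it suffices to consider wave numbers $|\kappa|\le\pi/2$. The branch of $V$ through the eigenvalue $1$ is $e^{-i\Omega^0(\kappa)}$, with

$$\Omega^0(\kappa)=\arccos(c\cos\kappa)-\theta=\tfrac12\kappa^2\cot\theta+O(\kappa^4).\tag{10}$$

**Lemma 2.** *Fix $\theta$ and $0<\mu<1$. For $|\kappa|\le\pi/2$ and $-\mu s^2\le h\le\mu c^2(1-\cos\kappa)$,*

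$$\|M_\kappa^t\|\le C\,[\,1+|\gamma|\min(t,\kappa^{-2})\,].$$

*Proof.* The parameter set is compact. On it, Eqs. (5) and (6) give $-1<X_-<X_+\le1$ and $X_+>0$. The eigenvalues belonging to $X_-$ are thus uniformly simple and unimodular, and contribute a bounded term.

Write $X_+=\cos\Omega$, and let $\Pi_+$ be the spectral projection of the other pair. It is smooth in $(\kappa,\gamma)$. On its range $M_\kappa$ has determinant $1$ and trace $2\cos\Omega$, so

$$M_\kappa^t\Pi_+=\cos(t\Omega)\,\Pi_++\frac{\sin t\Omega}{\sin\Omega}\,(M_\kappa-\cos\Omega)\Pi_+ .$$

At $\gamma=0$ the matrix is unitary and $\Omega=\Omega^0$. By smoothness in $\gamma$, $\|(M_\kappa-\cos\Omega)\Pi_+\|\le C(\kappa^2+|\gamma|)$. Also $\sin^2\Omega\ge1-X_+\ge P_\kappa(1)/2\ge\kappa^4/C$. The ratio of sines is therefore at most $\min(t,C\kappa^{-2})$ in modulus. ∎

**Theorem 3.** *Fix $\theta$ and $0<\mu<1$. Let $\chi\le\mu\chi_+$ for $\psi_+$, or $\chi\le\mu N\tan\theta/2\pi$ for $\psi_-$. There is $C$, independent of $N$, $\chi$ and $\xi$, such that for $t\ge1$*

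$$\epsilon\sqrt{\min(N,t)}\,(1+|\gamma|t)^3\le\frac1C\quad\Longrightarrow\quad\max|\Psi_t-1|\le C\epsilon\sqrt{\min(N,t)}\,(1+|\gamma|t).$$

*Proof.* We return to $w=\Psi-1$. Lemma 2 covers every $k\ne0$. At $k=0$ we have $\|A^t\|\le1+2|\gamma|t$, and $B$ is uniformly elliptic. So $\|M^r\|\le G=C(1+|\gamma|t)$ for $r\le t$.

Fix a site. By Eq. (1), its amplitudes at time $t$ depend only on the initial data within distance $t$. We may therefore set $w_0=0$ elsewhere. The unnormalized Euclidean norm then satisfies $|w_0|\le d=C\epsilon\sqrt{\min(N,t)}$.

If $|w|\le2Gd\le1$ at all times before $r\le t$, Eq. (3) gives $|w_r|\le Gd+CG|\gamma|t\,(2Gd)^2$. Under the hypothesis this is at most $2Gd$, and induction concludes the proof. ∎

In particular, $\psi_-$ keeps $\mathcal L\le C\epsilon^{8/7}$ for $\epsilon^{-2/7}/C$ steps on every odd cycle, even when $\chi$ is proportional to $N$.

Finally, we describe the breathing of $\psi_+$ above its threshold. Fix $\mu=\chi/\chi_+>1$, not of the form $j^2+(j+1)^2$. Let $J$ be the positive integer whose square is nearest to $\mu/2$, so that $J=1$ for $\mu<5$. Put $\cos\varphi=J/\sqrt\mu$ and $\sigma=\sin2\varphi$, with $0<\varphi<\pi/2$. The Akhmediev breather [12,13] is

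$$Q(\tau,x)=e^{2i\varphi}\left[\frac{2\cos\varphi\,\cosh(\sigma\tau+i\varphi)}{\cosh\sigma\tau-\sin\varphi\cos Jx}-1\right].\tag{11}$$

It solves

$$\partial_\tau Q=i\big[(2/\mu)\,\partial_x^2Q+(|Q|^2-1)Q\big].\tag{12}$$

The appropriate coordinate on the cycle is $x_{n,t}=\pi n/N+\pi(n+t)$ modulo $2\pi$. It is well defined because $N$ is odd.

**Theorem 4.** *Fix $\theta$ and $\mu$ as above. Let $N\to\infty$ through odd values, with $\epsilon>0$ and $\epsilon\sqrt N\ln N\to0$. There are random $x_0$ and*

$$t_*=\frac{1+o(1)}{\gamma\sigma}\,\ln\frac{\sqrt N}{\epsilon}$$

*such that, for every $T>0$, both components of $\Psi$ satisfy*

$$\max_{0\le t\le t_*+T/\gamma}\ \max_n\big|\Psi_{n,t}-Q\big(\gamma(t-t_*),\,x_{n,t}-x_0\big)\big|\to0 .$$

*Both limits hold in probability.*

The proof follows the matching picture of Ref. [12]. The linear stage is controlled by a dominant-mode bootstrap of the kind used by Guo and Strauss [17].

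*Proof.* Expand the four real components of $w=\Psi-1$ as $\sum_{|j|<N/2}\hat w_je^{ijx_{n,t}}$. Up to the signs $(-1)^{jt}$, these exponentials are the Fourier basis of the cycle, and $M$ acts on $\hat w_j$ by $M_{\kappa_j}$.

Let $\|w\|_W=\sum_j|\hat w_j|$. Up to constants independent of $N$, this norm is submultiplicative and lies between $\max|w|$ and $\sqrt N\|w\|$. On bounded sets of this norm,

$$\|\mathcal R(w)-\mathcal R(w')\|_W\le C(\|w\|_W+\|w'\|_W)\|w-w'\|_W,$$
$$\|\mathcal R(w)\|\le C\|w\|_W\|w\|,\qquad|\widehat{\mathcal R(w)}_j|\le C\|w\|^2.\tag{13}$$

*Step 1: the linear flow.* Call a mode high if $|j|>3\sqrt\mu$, and low otherwise. High modes satisfy $h\le h_j/2$ and $\gamma\le C\kappa_j^2$. By Lemma 2, $M^t$ is uniformly bounded on them.

For the finitely many low modes, $(\kappa_j,\gamma)\to(0,0)$. The pair belonging to $X_-$ stays simple and unimodular. The range of $\Pi_+$ tends to the plane of the block $A$. On this range, $M_\kappa$ is multiplication of $w$ by $e^{-i\Omega^0(\kappa)}$ when $\gamma=0$, and equals $A$ when $\kappa=0$. Eq. (10) gives $\Omega^0(\kappa_j)/\gamma\to2j^2/\mu$. In a smooth basis the block is therefore

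$$1+\gamma\,[G_j+o(1)],\qquad G_j=\begin{pmatrix}0&2j^2/\mu\\2-2j^2/\mu&0\end{pmatrix}.$$

The eigenvalues of $G_j$ are $\pm(2j/\mu)\sqrt{\mu-j^2}$. Their largest real part is $\sigma$, attained only for $j=\pm J$. The corresponding right and left eigenvectors are $(\cos\varphi,\sin\varphi)$ and $(\sin\varphi,\cos\varphi)$.

Hence each of $M_{\pm\kappa_J}$ has a simple eigenvalue $\Lambda=e^{\gamma\sigma_N}$, with $\sigma_N\to\sigma$. It is real by Eq. (5), and its spectral projection $\Pi$ is bounded. On the remaining low modes, $\|M^t\|\le Ce^{\sigma'\gamma t}$ for a fixed $\sigma'\in(0,\sigma)$. In particular $\|M^tw\|_W\le C\Lambda^t\|w\|_W$ for all $w$.

*Step 2: growth of the noise.* Put $\eta=\epsilon/\sqrt N$ and $\delta=\epsilon\sqrt N$. Then $\|w_0\|\le C\epsilon$ and $\|w_0\|_W\le C\delta$. Define $y_0\ge0$ and $x_0$ from the modulus and argument of the unstable coefficient, so that in both components

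$$\Pi w_0=y_0\,[\,e^{i\varphi}\cos J(x-x_0)+o(1)\,].$$

By the central limit theorem, the low coefficients of $w_0$ are $O(\eta)$ in probability. Normalization changes the zero mode by $O(\eta+\epsilon^2)$, and $\epsilon^2=\delta\eta$. The left eigenvector has a nonzero first entry, so $y_0/\eta$ converges in law to the modulus of a nondegenerate complex Gaussian. Outside an event of arbitrarily small probability, we may thus assume $\eta/C\le y_0\le C\eta$ and $\|w_0^{\rm low}\|_W\le Cy_0$.

Let $y_t=y_0\Lambda^t$. While $y_t\le1$ we have $\delta\gamma t\le C\delta\ln(N/\delta)=o(1)$. We claim that, while $y_t$ is below a small constant $y_*$,

$$\|w_t\|\le C_1(\epsilon+y_t),\qquad\|w_t\|_W\le C_1(\delta+y_t).\tag{14}$$

If this holds at all earlier times, Eqs. (3) and (13) and Step 1 give

$$\begin{aligned}
\|w_t^{\rm high}\|_W&\le C\delta+CC_1^2(\delta^2\gamma t+y_t^2),\\
\|w_t^{\rm high}\|&\le C\epsilon+CC_1^2(\epsilon\delta\gamma t+\delta y_t+y_t^2),\\
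\|w_t^{\rm low}-M^t\Pi w_0\|_W&\le Cy_0e^{\sigma'\gamma t}+CC_1^2(\delta y_t+y_t^2).
\end{aligned}\tag{15}$$

The last line uses the coefficient bound in Eq. (13) and $\epsilon^2\Lambda^t\le C\delta y_t$. Taking $C_1$ large, then $y_*$ small, then $N$ large closes the induction.

Define $t_*$ by $y_0\Lambda^{t_*}=2\sigma$, which gives the stated asymptotics. Put $\tau=\gamma(t-t_*)$. Fix a large $S$ and let $t_1=\lceil t_*-S/\gamma\rceil$. Then $\gamma t_1\to\infty$, so $y_0e^{\sigma'\gamma t_1}\to0$. As $\tau\to-\infty$, Eq. (11) gives

$$Q=1+2\sigma e^{\sigma\tau}e^{i\varphi}\cos Jx+O(e^{2\sigma\tau}).$$

Comparison with Eq. (15) yields

$$\|\Psi_{t_1}-Q\|_W\le Ce^{-2\sigma S}+o(1).\tag{16}$$

For $t\le t_1$, both $\Psi_t$ and $Q$ are within $Ce^{-\sigma S}+o(1)$ of $1$, by Eq. (14).

*Step 3: the nonlinear stage.* Let $\mathbf v(\kappa)$ be a smooth eigenvector of $V$ on the branch (10), with $\mathbf v(0)=(1,1)$. For an analytic periodic function $f$, define

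$$\mathcal E_tf=\sum_{|j|<N/2}\hat f_j\,\mathbf v(\kappa_j)\,e^{ij(x_{n,t}-x_0)}.$$

In the norm $\|\cdot\|_W$, Eq. (10) and the decay of $\hat f_j$ give

$$\mathcal E_tf=(f,f)+O(N^{-1}),\qquad V\mathcal E_tf=\mathcal E_{t+1}\big[f+i\gamma(2/\mu)f''\big]+O(N^{-4}).$$

The function $Q$ is analytic and bounded in a strip, uniformly in $\tau$. Put $\tilde\Psi_t=\mathcal E_tQ(\tau,\cdot)$. The nonlinear phase maps it to $\mathcal E_t[Q+i\gamma(|Q|^2-1)Q]+O(\gamma/N)$. Applying $V$ and using Eq. (12), we find that $\tilde\Psi_t$ solves Eq. (1) with an error $O(\gamma/N)$ per step.

Let $d_t=\|\Psi_t-\tilde\Psi_t\|_W$ for $t\ge t_1$ and $\tau\le T$. For large $N$ we have $\|\tilde\Psi_t-1\|_W\le Ce^{\sigma\tau}$. As long as $d_r\le e^{\sigma\tau_r}$ at earlier times, Eqs. (3) and (13) give

$$\Lambda^{t_1-t}d_t\le C\,(d_{t_1}+N^{-1})+C_T\,\gamma\sum_{t_1\le r<t}e^{\sigma\tau_r}\Lambda^{t_1-r}d_r .$$

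The sum $\gamma\sum_re^{\sigma\tau_r}$ is bounded independently of $S$. The discrete Gronwall inequality and Eq. (16) then give

$$d_t\le C_T\,e^{\sigma\tau}\big[e^{-\sigma S}+o(1)\big],$$

with $C_T$ independent of $S$. For large $S$ this maintains the assumption on $d_r$. Letting $N\to\infty$ and then $S\to\infty$ completes the proof. ∎

The points $x_{n,t}$ are equally spaced on the circle. Theorem 4 therefore shows that $\mathcal C_{l_1}/2N$ follows the square of the spatial mean of $|Q|$. At the crest, the site probability reaches $(1+2\sin\varphi)^2/N$ to leading order.

The depth of the dip is explicit near threshold. Since $|\cosh(\sigma\tau+i\varphi)|^2=\cosh^2\sigma\tau-\sin^2\varphi$, the mean of the fraction in Eq. (11) has modulus $2\cos\varphi$ at every $\tau$. The mean of $|Q|$ is thus at least $2\cos\varphi-1$. Equality holds at $\tau=0$ if the bracket is nonnegative, that is, if $\sin\varphi\le1/2$. Consequently, in the limit of Theorem 4,

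$$\min_{t\le t_*+T/\gamma}\frac{\mathcal C_{l_1}(t)}{2N}\ \longrightarrow\ \left(2\sqrt{\frac{\chi_+}{\chi}}-1\right)^2\qquad\text{for }1<\frac{\chi}{\chi_+}\le\frac43 .$$

Ref. [8] describes the change in the minimum coherence at threshold as a discontinuity. For the first breath on a large cycle, the minimum is continuous and it is the slope that jumps.

## IV. Conclusions

We have replaced the numerical law $\chi_{sd}\propto1/N$ by an exact threshold and proved that it governs the nonlinear walk. Above it, coherence drops after a time logarithmic in the inverse noise. At almost every strength below it, coherence persists for a stretched-exponential time.

The fragility of large lattices depends on the input. The conjugate qubit has the same coherence and a threshold larger by a factor of about $2N^2\tan^2\theta/\pi^2$. For that input, the gates near Pauli-X have the highest threshold. For the original input, the first breath has an explicit profile and time, and an explicit depth near threshold.

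Several questions remain open. Theorem 2 is asymptotic in the noise at fixed $N$, and its stability part omits the resonant strengths. The lifetime in Theorem 3 is uniform in $N$ but only polynomial. Theorem 4 covers the first breath and requires $\epsilon\sqrt N\ln N\to0$. We have not determined the later recurrences or the boundaries of the chaoticlike and self-focusing regimes.

## References

[1] A. M. Childs, Phys. Rev. Lett. **102**, 180501 (2009).

[2] C. Navarrete-Benlloch, A. Pérez and E. Roldán, Phys. Rev. A **75**, 062333 (2007).

[3] A. R. C. Buarque and W. S. Dias, Phys. Rev. A **101**, 023802 (2020).

[4] N. Amaral, A. R. C. Buarque and W. S. Dias, arXiv:2602.21474.

[5] A. Anglés-Castillo, A. Pérez and E. Roldán, arXiv:2308.01014.

[6] M. Maeda and A. Suzuki, arXiv:1902.02017.

[7] M. Maeda, arXiv:2112.01004.

[8] A. R. C. Buarque and W. S. Dias, arXiv:2010.15281.

[9] M. Wimmer, M. Monika, I. Carusotto, U. Peschel and H. M. Price, arXiv:2008.04663.

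[10] H. M. Price, M. Wimmer, M. Monika, U. Peschel and I. Carusotto, Phys. Rev. A **108**, 063517 (2023).

[11] E. Faou, L. Gauckler and C. Lubich, arXiv:1109.2407 and arXiv:1306.0656.

[12] P. G. Grinevich and P. M. Santini, arXiv:1708.04535.

[13] N. N. Akhmediev and V. I. Korneev, Theor. Math. Phys. **69**, 1089 (1986).

[14] T. Baumgratz, M. Cramer and M. B. Plenio, Phys. Rev. Lett. **113**, 140401 (2014).

[15] A. Giorgilli, A. Delshams, E. Fontich, L. Galgani and C. Simó, J. Differential Equations **77**, 167 (1989); A. Bazzani, S. Marmi and G. Turchetti, Celest. Mech. Dyn. Astron. **47**, 333 (1990).

[16] D. Y. Kleinbock and G. A. Margulis, Ann. of Math. **148**, 339 (1998).

[17] Y. Guo and W. A. Strauss, Comm. Pure Appl. Math. **48**, 861 (1995).
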